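# A short proof of the Durand–Maass limit laws of entrance times

Claude

*Autonomous unpublished manuscript*

**Abstract**

*Durand and Maass computed the limit laws of entrance times to cylinder sets for stationary Bratteli–Vershik systems. We give a short proof of their theorem. We close each tower of the diagram into a cycle, show that the first entrance times are unchanged, and read all the laws from one count on these cycles. The proof gives an error bound that is the same for all the successive return times. We also determine when convergence holds at the jumps of the limit laws, where the original statement needs a correction.*

## 1. Introduction.

### *1.1. Background and motivations.*

Let $T$ be a minimal homeomorphism of a Cantor set $X$, preserving a probability measure $\mu$. Every forward orbit visits a nonempty clopen set $I$ infinitely often. Write $N_I^{(1)}(x)<N_I^{(2)}(x)<\cdots$ for the positive integers $s$ such that $T^sx\in I$, put $N_I^{(0)}=0$, and define
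$$F_I^{(k)}(t)=\mu\{x\in X:\ \mu(I)\,(N_I^{(k)}(x)-N_I^{(k-1)}(x))\le t\},\qquad k\ge1,\ t\ge0 .$$
The limit laws of entrance times are the limits of these functions as $I$ shrinks to a point.

Under strong mixing assumptions such limits are typically exponential (see [HSV]). Coelho and de Faria [CdF] found piecewise linear laws for circle homeomorphisms. Durand and Maass [DM, Theorem 2.4] then obtained explicit piecewise linear laws for stationary Bratteli–Vershik systems, which represent the aperiodic primitive substitution subshifts and the odometers with constant base [DHS, F]. Related computations were made later for rank one systems [CK1] and for the Pascal adic transformation [MP].

The proof in [DM], the only one we know, has three parts. Orbits are followed through the diagram, with an induction on $k$, to locate the successive returns. Kac's towers over $I$ are used to pass from return times to entrance times. Finally limits are taken, and uniformity is obtained by compactness. The general relations between return and entrance times proved in [HLV, CK2, Z, M] can replace the second part, but they need the first as input.

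Here the first two parts are replaced by a count in a finite set. We send the top of each tower of the diagram back to its own base. If this is done $k+1$ levels beyond the cylinder, no point has any of its first $k$ entrance times changed (Lemma 2.1). What remains is a finite union of cycles with marked points, and the laws are read from the arcs between the marks (Theorem 2.3). No induction on the returns, Kac decomposition or compactness argument is needed. The only outside result used is Perron's theorem.

Closing towers into cycles is the classical device of periodic approximation (see [V, BDM]). Marked cycles were used by Lacroix [L] and by Kupsa and Lacroix [KL] as approximate models, in order to construct sets with prescribed limit laws. Our observation is that in the present setting the periodic model is exact. Two ingredients come from [DM] and are proved again below: the use of hypothesis (H3) at the top of a tower, and the expression of a return time as a sum of heights.

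One case of [DM, Theorem 2.4] is false as stated. For $k\ge2$ the limit law is a step function, and convergence is asserted at its jumps as well. We prove all the other assertions in section 2. In section 3 we give a counterexample for this case, together with a necessary and sufficient condition for it to hold.

### *1.2. Stationary Bratteli–Vershik systems.*

We use the setting of [DM, section 2]; see [HPS] for the general theory. The diagram has vertex sets $V_0=\{v_0\}$ and $V_n=\{1,\dots,m\}$ for $n\ge1$. Each edge $e$ goes from a vertex $\mathbf s(e)\in V_{n-1}$ to a vertex $\mathbf t(e)\in V_n$, and the edges ending at a given vertex are linearly ordered. For $n\ge2$ the edges and their order do not depend on $n$, and $M_{i,j}$ is the number of edges from $i$ to $j$. The standing hypotheses are:

(H1) all entries of $M$ are positive;

(H2) exactly one edge joins $v_0$ to each vertex of $V_1$;

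(H3) for $n\ge2$, every minimal edge ending in $V_n$ starts at $1\in V_{n-1}$.

We also use $\mathbf s$ and $\mathbf t$ for paths. Paths with the same length and the same terminal vertex are ordered by comparing the last edges at which they differ. Thus a path is minimal, or maximal, exactly when all its edges are. The successor of a non-maximal path is obtained by replacing its first non-maximal edge with the next one and making the earlier edges minimal.

Let $P_q$ be the set of paths from $v_0$ to $V_q$, and let $X$ be the space of infinite paths from $v_0$, assumed to be a Cantor set. We write $x|_q$ for the first $q$ edges of $x$, and $[u]=\{x\in X:x|_q=u\}$ for $u\in P_q$. The diagram is properly ordered: $X$ contains just one path $x_{\max}$ made of maximal edges and just one path $x_{\min}$ made of minimal edges.

The Vershik map $T$ sends $x_{\max}$ to $x_{\min}$. On any other point it replaces a non-maximal initial segment by its successor. Hence, for every $q$,
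$$(Tx)|_q\ \text{ is }\ \begin{cases}\text{the successor of }x|_q&\text{if }x|_q\text{ is not maximal,}\\ \text{some minimal path of }P_q&\text{if }x|_q\text{ is maximal.}\end{cases}\tag{1}$$

Since $X$ is infinite, $M\ne(1)$, so by (H1) at least two edges leave each vertex of $V_n$, $n\ge1$. Choosing $k-1$ edges freely, and the last one by (H1), we get
$$(M^k)_{i,j}\ge2^{k-1}\ge k\qquad\text{for all }i,j\text{ and all }k\ge1.\tag{2}$$

We use Perron's theorem in the following form [HJ, chapter 8]. The positive matrix $M$ has a simple eigenvalue $\lambda>0$ that exceeds the modulus of every other eigenvalue. It has positive right and left eigenvectors $r$ and $l$. If they are normalized by $\sum_ir(i)=\sum_il(i)r(i)=1$, then $\lambda^{-n}(M^n)_{i,j}\to r(i)l(j)$ exponentially fast.

By (2), $\lambda>1$. By (H2), the number of paths from $v_0$ to $j\in V_n$ is $h_n(j)=\sum_i(M^{n-1})_{i,j}$, so
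$$h_n(j)/\lambda^{n-1}\longrightarrow l(j)\quad\text{exponentially fast.}\tag{3}$$
The unique invariant probability measure is given by
$$\mu([u])=r(\mathbf t(u))/\lambda^{q-1},\qquad u\in P_q.\tag{4}$$
Indeed, an invariant measure gives the same mass $\mu_q(j)$ to all cylinders ending at $j\in V_q$, and $\mu_q=M^s\mu_{q+s}$ for all $s$. Perron's theorem then makes $\mu_q$ proportional to $r$, and (H2) gives $\mu_1=r$.

## 2. Limit laws for stationary diagrams.

Fix $x^*\in X$, a vertex $i^*$, and an infinite set $\mathcal N$ of integers $n\ge1$ for which the path $a_n=x^*|_n$ ends at $i^*$. Throughout, $n$ belongs to $\mathcal N$. We put $I_n=[a_n]$ and write $N_n^{(k)}$, $F_n^{(k)}$ for $N_{I_n}^{(k)}$, $F_{I_n}^{(k)}$.

Given $k\ge1$, let $q=n+k+1$. Let $C$ be the permutation of the finite set $P_q$ that sends each non-maximal path to its successor, and each maximal path to the minimal path *with the same terminal vertex*. It has one cycle for each vertex of $V_q$. Call a path *marked* if it begins with $a_n$.

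**Lemma 2.1** *For every $x\in X$ and $0\le s\le N_n^{(k)}(x)$, the paths $T^sx$ and $C^s(x|_q)$ have the same first $q-1$ edges. In particular, $N_n^{(1)}(x),\dots,N_n^{(k)}(x)$ are the first $k$ positive times $s$ at which $C^s(x|_q)$ is marked.*

**Proof:** By (1), $(T^sx)|_q=C^s(x|_q)$ up to and including the first time this path is maximal. One step later both paths are minimal, so by (H3) both begin with the minimal path from $v_0$ to $1\in V_{q-1}$. From then on, the first $q-1$ edges of each run in increasing order through all the paths from $v_0$ to that vertex. By (2), $(M^k)_{i^*,1}\ge k$ of these paths are marked, so the $k$-th entrance has occurred by the end of this run. ∎

We next locate the marks. Let $W_p$ be the set of paths of length $p$ starting at $i^*\in V_n$. The marked paths of $P_q$ are the $a_nw$ with $w\in W_{k+1}$.

For $w\in W_p$, arrange all the paths of length $p$ ending at $\mathbf t(w)$ in a circle, in increasing order. Let $\pi(w)$ be the next element of $W_p$ after $w$ on this circle. Let $J(w)$ be the part of the circle from $w$, included, to $\pi(w)$, excluded. Then $\pi$ is a permutation of $W_p$. By stationarity, $W_p$, $\pi$ and $J$ do not depend on $n$.

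**Lemma 2.2** *Let $w\in W_{k+1}$. Under $C$, the next marked path after $a_nw$ is $a_n\pi(w)$, and the number of steps between them is*
$$g_n(w)=\sum_{w'\in J(w)}h_n(\mathbf s(w')).$$

**Proof:** Write the paths of a cycle as $uw'$ with $u\in P_n$. The order compares $w'$ first, so the cycle consists of consecutive blocks, one for each $w'$, of length $h_n(\mathbf s(w'))$. If $\mathbf s(w')\ne i^*$, the block has no mark. If $\mathbf s(w')=i^*$, it has exactly one, at a position independent of $w'$. So the distance between consecutive marks equals the distance between the beginnings of their blocks. ∎

Put $\bar c_n(w)=g_n(w)/\lambda^{n-1}$. By (3), this converges exponentially fast to
$$\bar c(w)=\sum_{w'\in J(w)}l(\mathbf s(w'))>0 .$$
Let $w^{(i)}\in W_2$ denote the first two edges of $\pi^{i-1}(w)$.

These objects have a direct meaning for $T$. For $k=1$, the lemmas say that $N_n^{(1)}=g_n(ef)$ on $[a_nef]$, for each $ef\in W_2$. Now let $k\ge2$, $w\in W_{k+1}$, $x\in[a_nw]$ and $1\le i\le k$. Since $q-1\ge n+2$, the lemmas say that the orbit of $x$ is in $[a_nw^{(i)}]$ at time $N_n^{(i-1)}(x)$, and that it next enters $I_n$ after $g_n(\pi^{i-1}(w))$ steps. Comparing the two statements gives
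$$g_n(\pi^{i-1}(w))=g_n(w^{(i)}),\qquad 1\le i\le k.\tag{5}$$
They also show that $\bar c(ef)$ is the constant with that name in [DM], and that $w^{(k)}$ is the path written $e_1^{(k)}e_2^{(k)}$ there.

Let $c_1<\dots<c_L$ be the values of $\bar c$ on $W_2$. Put $S(j)=\{ef\in W_2:\bar c(ef)=c_j\}$ and $d_j=r(i^*)c_j$, with $d_0=0$ and $d_{L+1}=\infty$. Finally let
$$\varepsilon_n=\lambda^{1-n}+\max_{ef\in W_2}|\bar c_n(ef)-\bar c(ef)|,$$
which tends to $0$ exponentially fast.

**Theorem 2.3** *For $0\le j\le L$ and $d_j\le t<d_{j+1}$, define*
$$F^{(1)}(t)=\sum_{ef\in\bigcup_{i\le j}S(i)}\bar c(ef)\,\frac{r(\mathbf t(f))}{\lambda^2}+\frac{t}{r(i^*)}\sum_{ef\in\bigcup_{i>j}S(i)}\frac{r(\mathbf t(f))}{\lambda^2}$$
*and, for $k\ge2$,*
$$F^{(k)}(t)=\sum_{\substack{w=e_1\dots e_{k+1}\in W_{k+1}\\ w^{(k)}\in\bigcup_{i\le j}S(i)}}\bar c(e_1e_2)\,\frac{r(\mathbf t(e_{k+1}))}{\lambda^{k+1}} .$$
*Then, for every $n\in\mathcal N$:*

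*(i) $|F_n^{(1)}(t)-F^{(1)}(t)|\le\varepsilon_n$ for all $t\ge0$;*

*(ii) $|F_n^{(k)}(t)-F^{(k)}(t)|\le\varepsilon_n$ for all $k\ge2$ and all $t\ge0$ at distance more than $\varepsilon_n$ from $\{d_1,\dots,d_L\}$.*

*Hence, along $\mathcal N$, $F_n^{(1)}\to F^{(1)}$ uniformly on $[0,\infty[$. For $k\ge2$, $F_n^{(k)}\to F^{(k)}$ uniformly on every closed subset of $[0,\infty[$ avoiding $d_1,\dots,d_L$, in particular on every closed interval in $]d_j,d_{j+1}[$.*

**Proof:** Fix $k\ge1$ and put $\nu(w)=r(\mathbf t(w))/\lambda^{k+1}$ for $w\in W_{k+1}$. Since $M^{k+1}r=\lambda^{k+1}r$, these weights have sum $r(i^*)\le1$.

Cut the cycles of $C$ at the marks. This partitions $P_q$ into the arcs
$$\{C^s(a_nw):0\le s<g_n(w)\},\qquad w\in W_{k+1}.$$
By (4), each path of the arc of $w$ defines a cylinder of measure $\nu(w)/\lambda^{n-1}$. By the two lemmas, on the cylinder of $C^s(a_nw)$ we have
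$$N_n^{(1)}=g_n(w)-s,\qquad N_n^{(i)}-N_n^{(i-1)}=g_n(\pi^{i-1}(w))\quad(2\le i\le k).\tag{6}$$
In particular $N_n^{(1)}$ takes each of the values $1,\dots,g_n(w)$ once along the arc.

Recall that $\mu(I_n)=r(i^*)/\lambda^{n-1}$, and put $b_n=\lambda^{1-n}\lfloor\lambda^{n-1}t/r(i^*)\rfloor$. Summing over the arcs and using (5), we obtain
$$F_n^{(1)}(t)=\sum_{w\in W_2}\min(b_n,\bar c_n(w))\,\nu(w),\tag{7}$$
$$F_n^{(k)}(t)=\sum_{w\in W_{k+1}}1_{\{r(i^*)\bar c_n(w^{(k)})\le t\}}\;\bar c_n(w^{(1)})\,\nu(w)\qquad(k\ge2).\tag{8}$$

Replacing $b_n$ by $t/r(i^*)$ and $\bar c_n$ by $\bar c$ turns these sums into $F^{(1)}(t)$ and $F^{(k)}(t)$. The replacement changes each minimum in (7), and each factor $\bar c_n(w^{(1)})$ in (8), by at most $\varepsilon_n$. It changes no indicator in (8) if $t$ is at distance more than $\varepsilon_n$ from $\{d_1,\dots,d_L\}$. Since the weights have sum at most $1$, (i) and (ii) follow. ∎

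## 3. Limit laws at their jumps.

The statement of [DM, Theorem 2.4] contains one further assertion: that $F_n^{(k)}(d_j)\to F^{(k)}(d_j)$ for $k\ge2$ and $1\le j\le L$. Formula (8) decides when this is true.

**Proposition 3.1** *Let $k\ge2$.*

*(i) For $1\le j\le L$, $F_n^{(k)}(d_j)\to F^{(k)}(d_j)$ along $\mathcal N$ if and only if $\bar c_n\le c_j$ on $S(j)$ for all large $n\in\mathcal N$.*

*(ii) This holds for every $j$ if and only if $\bar c_n=\bar c$ on $W_2$ for all large $n\in\mathcal N$. In that case $\lambda$ is an integer.*

**Proof:** (i) Take $t=d_j$ and $n$ large. Replacing $\bar c_n$ by $\bar c$ changes the indicator in (8) exactly for those $w$ with $w^{(k)}\in S(j)$ and $\bar c_n(w^{(k)})>c_j$. So $F^{(k)}(d_j)-F_n^{(k)}(d_j)$ is within $\varepsilon_n$ of the sum of $\bar c(w^{(1)})\nu(w)$ over these $w$. The terms come from a fixed finite set of positive numbers, so this sum tends to $0$ if and only if it is eventually empty. Finally, every element of $S(j)$ is of the form $w^{(k)}$, because $\pi$ is a permutation of $W_{k+1}$.

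(ii) Letting $t\to\infty$ in (7) gives $\sum_{w\in W_2}\bar c_n(w)\nu(w)=1$, and the same identity follows for $\bar c$. Hence $\bar c_n\le\bar c$ on $W_2$ forces $\bar c_n=\bar c$ there. With (i), this proves the equivalence.

If equality holds for two indices $n<n'$, then $\lambda^{n'-n}=g_{n'}(ef)/g_n(ef)$ is rational. All algebraic conjugates of $\lambda$ then have modulus $\lambda$. They are eigenvalues of $M$, so by Perron's theorem they equal $\lambda$. Thus the algebraic integer $\lambda$ is rational, hence an integer. ∎

So convergence fails at some jump whenever $\lambda$ is irrational. It holds at every jump when all columns of $M$ have the same sum, since then $h_n(j)=\lambda^{n-1}$ for all $j$.

**Example 1 (golden mean):** Take $m=2$. Let the edges ending at $1$ have sources $1,1,2$, and those ending at $2$ have sources $1,2$, in increasing order. With one edge from $v_0$ to each vertex of $V_1$, this diagram is properly ordered and satisfies (H1)–(H3). Put $\varphi=(1+\sqrt5)/2$ and let $f_1=f_2=1$, $f_3=2,\dots$ be the Fibonacci numbers. Then
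$$M=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad\lambda=\varphi^2,\qquad r=(\varphi^{-1},\varphi^{-2}),\qquad h_n=(f_{2n},f_{2n-1}).$$

Take $x^*=x_{\min}$, so that $i^*=1$ and $\mu(I_n)=\varphi^{1-2n}$. On the two circles of paths of length two, the sources read $11211212$ and $11212$. The return times are therefore $h_n(1)=f_{2n}$ and $h_n(1)+h_n(2)=f_{2n+1}$. Binet's formula gives
$$\mu(I_n)f_{2n}=\frac{\varphi-\varphi^{1-4n}}{\sqrt5}<\frac{\varphi}{\sqrt5}=d_1,\qquad \mu(I_n)f_{2n+1}=\frac{\varphi^2+\varphi^{-4n}}{\sqrt5}>\frac{\varphi^2}{\sqrt5}=d_2 .$$
For $k\ge2$, every $F_n^{(k)}$ is thus constant on $[d_1,d_2]$. Applying Theorem 2.3 at an interior point, we get
$$\lim_{n\to\infty}F_n^{(k)}(d_2)=F^{(k)}(d_1)<F^{(k)}(d_2)=1 .$$
The inequality is strict because some $w^{(k)}$ lies in $S(2)$. This example also shows that the estimate for $k\ge2$ in [DM, Corollary 2.5], stated for all $t$, needs a restriction such as the one in Theorem 2.3(ii). ∎

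## 4. Final comments.

Formula (6) describes the first $k$ entrances together, so it also gives the finite-dimensional laws of the point process studied in [DM, section 4]. Let $t_1,\dots,t_k\ge0$ with $t_2,\dots,t_k\notin\{d_1,\dots,d_L\}$. Summing over the arcs as before, the measure of the set where $\mu(I_n)(N_n^{(i)}-N_n^{(i-1)})\le t_i$ for all $1\le i\le k$ tends to
$$\sum_{w\in W_{k+1}}\min\Big(\frac{t_1}{r(i^*)},\,\bar c(w^{(1)})\Big)\,\nu(w)\prod_{i=2}^k1_{\{r(i^*)\bar c(w^{(i)})\le t_i\}} .$$

We took $q=n+k+1$ in order to recover the formulas of [DM] as they are written there. The proof of Lemma 2.1 works with $q=n+p$ as soon as $(M^{p-1})_{i^*,1}\ge k$. By (2), $p=2+\lceil\log_2k\rceil$ is enough. For this $p$ and $k\ge2$, the same count gives
$$F^{(k)}(t)=\sum_{w\in W_p}1_{\{r(i^*)\bar c(\pi^{k-1}(w))\le t\}}\;\bar c(w)\,\frac{r(\mathbf t(w))}{\lambda^p}.$$
The number of terms now grows polynomially in $k$, instead of exponentially.
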